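\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\tC}{\widetilde C}
\newcommand{\tD}{\widetilde D}
\newcommand{\tE}{\widetilde E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sect}[1]{\par\bigskip{\bf #1.}\ }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Hyperbolic Coxeter $n$-polytopes\\ with at most $n+5$ facets}

\vspace{17pt}

\parbox{10cm}{{\bf Abstract.} We prove that a Coxeter polytope of finite
volume in $\HH^n$ satisfies $n\le16$ if it has $n+4$ facets, and $n\le17$ if
it has $n+5$ facets. Both bounds are attained, the first by exactly one
polytope. We also show that each of $\HH^{14}$, $\HH^{15}$, $\HH^{16}$
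contains exactly one such polytope with $n+3$ facets.}
\end{center}

\sect{1}
A {\it Coxeter polytope} in $\HH^n$ is a convex polytope all of whose dihedral
angles have the form $\pi/m$ with integer $m\ge2$. The reflections in its
facets generate a discrete group. All polytopes below have finite volume and
are considered up to isometry.

Prokhorov~\cite{P} bounded the dimension of such polytopes by $995$. Recent
preprints lower this to $81$~\cite{GZ} and to $57$~\cite{K}. More is known when
the number of facets is $n+k$ with $k$ small. For compact polytopes and
$k=3,4,5$ the dimension is at most $8,7,9$ respectively~\cite{E,FT,B}. For
non-compact polytopes the largest dimension has been found for $k=1,2,3$; it
equals $9,17,16$ (see \cite{H,T1,T2} and the summary in~\cite{GZ}). The last
result is due to Tumarkin~\cite{T2}, who also proved that exactly one Coxeter
polytope in $\HH^{16}$ has $19$ facets. For $k=3$ there are also complete lists
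in dimensions $4$ and $5$ (see~\cite{GMZZ}), and a list of the non-pyramidal
polytopes with one non-simple vertex~\cite{R}.

We extend Tumarkin's theorem to $k=4,5$, and its uniqueness statement to
dimensions $14$ and $15$. We label some diagrams as follows. The diagram
$\tE_8$ is a path $a_0,\dots,a_7$ with $a_8$ joined to $a_5$. The diagram
$\tE_7$ is a path $b_0,\dots,b_6$ with $b_7$ joined to $b_3$. The diagram
$\tB_l$ is a path $v_0,v_2,v_3,\dots,v_l$ whose last edge is double, with
$v_0'$ joined to $v_2$.

\begin{theorem}\label{main}
There are exactly four Coxeter polytopes of finite volume in $\HH^n$ with $n+k$
facets, where $k\in\{3,4,5\}$ and $n\ge2k+8$. The diagram of each consists of
$\tE_8\sqcup Y$ and pairwise non-joined nodes $x,y$ (and $z$), whose neighbors
are listed below. Unmarked edges are simple.
\begin{center}\upshape\small
\begin{tabular}{c|cc|c|l|l|l}
 &$n$&$k$&$Y$&$x$&$y$&$z$\\ \hline
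$P_{14}$&14&3&$\tB_5$&$a_0,v_0$&$a_7$ double, $v_5$ bold&\\
$P_{15}$&15&3&$\tB_6$&$a_0,v_0$&$a_7$, $v_6$ double&\\
$P_{16}$&16&3&$\tE_7$&$a_0,b_0$&$a_7$, $b_6$ bold&\\
$Q_{16}$&16&4&$\tB_7$&$a_0,v_0$&$a_7$, $v_6$&$a_1$ double, $v_7$ bold
\end{tabular}
\end{center}
\end{theorem}

These polytopes are not new. Vinberg's polytopes~\cite{V2} for the forms
$-t_0^2+t_1^2+\dots+t_n^2$ with $n=14,15,16,17$ have $17,18,20,22$ facets, and
the polytope in $\HH^{16}$ with $19$ facets is given in~\cite{T2}. So we only
have to prove that no diagram outside the table occurs. There is also a
Coxeter polytope in $\HH^{18}$ with $24$ facets (see \cite[\S4]{AET}). Together
with the bounds for $k=1,2$ this gives the following.

\begin{corollary}
The largest dimension of a finite volume hyperbolic Coxeter $n$-polytope with
$n+4$ facets is $16$, and $Q_{16}$ is the only such polytope in $\HH^{16}$.
With $n+5$ facets the largest dimension is $17$. For $n\ge18$ there are always
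at least $n+6$ facets, and this is sharp for $n=18$.
\end{corollary}

We do not settle whether $18$ is the largest dimension for $k=6$.

The proof uses neither Gale diagrams nor a computer. We view the polytope from
a cusp and obtain a covering of a Euclidean polytope by at most $k$ balls. This
picture is classical; Conway~\cite{C} used it for the even unimodular
Lorentzian lattice of rank $26$. Counting the neighbors of a subdiagram is an
idea used for compact polytopes in~\cite{FT}.

\sect{2}
Let $P$ have $n+k$ facets, where $k\in\{3,4,5\}$ and $N=n-1\ge2k+7$, and let
$S$ be its Coxeter diagram. By the bounds quoted above, $P$ is not compact.
The {\it weight} of two nodes is $c(u,v)=-(e_u,e_v)$, where $e_u,e_v$ are the
outer unit normals. It equals $\cos(\pi/m)$ or is at least $1$. Simple, double
and bold edges have weights $1/2$, $1/\sqrt2$ and $1$. Every non-zero weight
other than the first two exceeds $0.8$.

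We use two standard facts \cite[\S\S3--4]{V1}. The ideal vertices of $P$
correspond to the parabolic subdiagrams of rank $N$. Every connected parabolic
subdiagram is a component of one of these.

Put an ideal vertex at infinity in the upper half-space model. The facets
through it cut out of $\mathbb R^N$ a product $\Pi=X_1\times\dots\times X_r$ of
Euclidean Coxeter simplices, the {\it components}. We use one letter for a
simplex and its diagram, and one letter for a node and the vertex opposite to
the corresponding wall. Each of the remaining $s$ facets lies on a hemisphere,
and we identify its node with the closed {\it ball} in $\mathbb R^N$ under that
hemisphere. Counting facets gives
$$r+s=k+1 .$$
The balls cover $\Pi$, since $P$ has finite volume.

Let a ball $x$ have center $p_x$ and radius $R_x$. Then $p_x$ lies on the inner
side of the wall $v$, at distance $c(x,v)R_x$. So $p_x\in\Pi$, and $x$ is
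joined to every component. A {\it neighbor} of a subdiagram is an outside node
joined to it. Thus the neighbors of a component are exactly the balls, and we
obtain

\begin{lemma}\label{perp}
Let $L\subset S$ be a connected parabolic subdiagram with $\rk L<N$. Then $L$
has at most $k-1$ neighbors. The other nodes of $S\setminus L$ form a parabolic
diagram $L^\perp$ of rank $N-\rk L$.
\end{lemma}

Let $X$ be a product of some components, and let $p$ be the projection of $p_x$
to $X$. The {\it cost} of $x$ at $q\in X$ is
$$x(q)=|q-p|^2/R_x^2 .$$
Costs are additive over components, and so is $W_x(X)=\max_{q\in X}x(q)$. We
say that $x$ {\it covers} $q$ if $x(q)\le1$, {\it reaches} $q$ if $x(q)<1$, and
{\it sits at} $q$ if $x(q)=0$. For two balls with $\rho=R_y/R_x$ the cosine
rule reads
\begin{equation}\label{cos}
x(p_y)=1+\rho^2+2\rho\,c(x,y)\ge1+\rho^2 .
\end{equation}
So no ball contains the center of another, and no proper subfamily of the balls
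covers $\Pi$.

Let $\Pi=X\times Y$ with $\dim Y>0$, and let $q\in X$. A ball that does not
reach $q$ meets the {\it slice} $\{q\}\times Y$ in at most one point. Hence
{\it the slice over $q$ is covered by the balls reaching $q$}. If $x$ is the
only such ball, then $x(q)+W_x(Y)\le1$. We use this throughout.

Let $v$ be a vertex of a component $X$. Let $G$ be the Gram matrix of
$X\setminus v$, and let $c$ be the column of weights $c(x,u)$,
$u\in X\setminus v$. Then $x(v)=c^TG^{-1}c$. Therefore $x(v)<1$ if and only if
$(X\setminus v)\cup x$ is elliptic, and $x(v)=1$ if and only if the connected
component of $x$ in this diagram is parabolic. The entries of $G^{-1}$ are
non-negative, so
\begin{equation}\label{kappa}
x(v)\ge\sum_{u\in X\setminus v}4c(x,u)^2\kappa(u,v),\qquad
\kappa(u,v)=\frac{\det(X\setminus\{u,v\})}{4\det(X\setminus v)} .
\end{equation}
Equality holds if $x$ has at most one neighbor in $X\setminus v$.

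\sect{3}
Here we study balls relative to one component $X$. We write $x=[u]$ or
$x=[u,u']$ if $x$ is joined in $X$ to the listed nodes only, by simple edges.
We write $x=[u]_2$ for a single double edge.

If $\rk X\ge5$, give the nodes {\it marks} $m_u$. For types $\tA,\tD,\tE$ these
are the usual coefficients of the null root. For $\tB$ and $\tC$ they are $1$
at the leaves of a fork, $\sqrt2$ at an end node on a double edge, and $2$
elsewhere. The marks give the linear relation among the unit normals of $X$.
Hence the {\it height}
$$h_X(x)=2\sum_u m_uc(x,u)$$
is inversely proportional to $R_x$. Call $x$ {\it big for $X$} if $h_X(x)=1$,
that is, if $x=[u]$ with $m_u=1$. If such balls exist, they are exactly the
balls of largest radius. All other balls have $h_X\ge\sqrt2$. A ball with
$h_X<2$ sits at a node of mark $1$ or $\sqrt2$.

\begin{lemma}\label{one}
Let $\rk X\ge5$ and let $x$ cover $X$. Then either $x$ is big and $X$ occurs in
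the table
\begin{center}\upshape\small
\begin{tabular}{c|ccccccc}
$X$&$\tE_8$&$\tB_5,\tD_5$&$\tE_6$&$\tA_5,\tB_6,\tD_6,\tE_7$&$\tA_6$&
$\tB_7,\tD_7$&$\tA_7,\tB_8,\tD_8$\\ \hline
$W_x$&$1/2$&$5/8$&$2/3$&$3/4$&$6/7$&$7/8$&$1$
\end{tabular}
\end{center}
or $x$ is {\rm exceptional}: $X=\tE_7$, $x=[b_0,b_6]$ and $x(b_7)=1$, or
$X=\tE_8$, $x\in\{[a_0]_2,[a_1]\}$ and $x(a_7)=1$.
\end{lemma}

\begin{proof}
The diagram $X\cup x$ defines a Coxeter simplex of finite volume in dimension
$\rk X+1$. There are $3,4,4,3$ such simplices in dimensions $6,7,8,9$, and none
in higher dimensions \cite[\S6.9]{H}. They arise by attaching a simple pendant
edge to a node of mark $1$ in the fourteen diagrams of the table. Only those
coming from $\tA_7,\tB_8,\tD_8$ contain a second parabolic subdiagram, and
these give the exceptional cases. The costs are given by (\ref{kappa}).
\end{proof}

Put $\mu(v)=\min_{u\ne v}\kappa(u,v)$. A ball not sitting at $v$ has cost at
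least $\mu(v)$ there. The number $\mu(v)$ is the least of the following values
over the connected components of $X\setminus v$: $m/(2m+2)$ for $A_m$; $1/2$
for $B_m$ and $D_m$; $2/3$ for $E_6$; $3/4$ for $E_7$; $1$ for $E_8,F_4,G_2$.
In particular $\mu(v)\ge1/4$.

Let $\mu_i(X)$ be the $i$-th largest of the numbers $\mu(v)$, or $0$ if $X$ has
fewer than $i$ vertices. At some vertex all $s$ balls have cost at least
$\mu_{s+1}(X)$. For $X\ne\tE_8$ we have the following lower bounds.
\begin{equation}\label{tab}
\begin{array}{c|cccccccc}
\rk X&1&2&3&4&5&6&7&\ge8\\ \hline
W_x&1/4&1/3&1/2&1/2&5/8&2/3&3/4&1\\
\mu_3&0&1/4&1/4&1/3&5/12&3/7&7/16&\\
\mu_4&0&0&1/4&1/4&3/8&1/3&1/3&
\end{array}
\end{equation}
In ranks $6$ and $7$ we have $\mu_4\ge3/7$ except for $\tE_6,\tE_7$. The first
row follows from Lemma~\ref{one} in ranks at least $5$, from (\ref{kappa}) for
$\tA_3$ and $\tA_4$, and from $W_x\ge\mu_2$ otherwise.

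\begin{lemma}\label{A}
Let $X=\tA_l$ and $M=l+1\ge7$. A big ball has cost $t(M-t)/2M$ at a vertex $t$
steps from its neighbor. Any other ball covers at most three vertices, and has
cost $\le3/4$ at no more than two.
\end{lemma}

\begin{proof}
Here $\kappa=t(M-t)/2M$, which settles the case of one neighbor. Suppose that
$x$ covers $v$ and has two neighbors in $X\setminus v$. Then
$(X\setminus v)\cup x$ contains a cycle, so it is a cycle. Hence $x(v)=1$, and
the neighbors of $x$ in $X\setminus v$ are the two nodes adjacent to $v$. This
happens for at most one $v$. Any other covered vertex is one of exactly two
neighbors of $x$.
\end{proof}

Realize $\tC_l$ as $1\ge t_1\ge\dots\ge t_l\ge0$. In $\tB_l$ and $\tD_l$ a fork
replaces $t_1\le1$ by $t_1+t_2\le2$, or $t_l\ge0$ by $t_{l-1}+t_l\ge0$. In this
scale $R_x^2=8/h_X(x)^2$. Let $v_j=(1,\dots,1,0,\dots,0)$ with $j$ ones, so
that $|v_i-v_j|^2=|i-j|$. These points are the vertices, except that at a fork
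the vertex $v_0'=(2,0,\dots,0)$ takes the place of $v_1$, and
$v_l'=(1,\dots,1,-1)$ that of $v_{l-1}$. The {\it end nodes} are
$v_0,v_0',v_l,v_l'$; those in a fork are {\it leaves}.

\begin{lemma}\label{B}
Let $X$ be $\tB_l$, $\tC_l$ or $\tD_l$ with $l\ge6$. If $x$ covers $v_i$ and
$v_j$ with $j-i\ge3$, then one of the following holds.

{\rm(a)} $x$ sits at an end node and $h_X(x)<2$.

{\rm(b)} $x$ sits at $v_t$, $0<t<l$, and $h_X(x)=2$; so $x(v_m)=|m-t|/2$.

{\rm(c)} $X=\tD_l$, $l\le8$, and $x=[u,u']$ for leaves of different forks. Here
$h_X(x)=2$. The cost is $1+l/8$ at the other two leaves, and at least $l/8$ at
every $v_m$.

In particular, a ball which is not big has cost $<3/4$ at no more than three of
the points $v_m$.
\end{lemma}

\begin{proof}
The case of one neighbor gives (a) or (b) at once. Suppose there are several.
We have $4R_x^2\ge3$, so $h_X(x)<2+\sqrt2$. We may assume that
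$c(x,v_0)\ge c(x,v_0')$ and $c(x,v_l)\ge c(x,v_l')$, since arranging this by a
symmetry increases no distance $|p-v_m|$. The bound on the height leaves four
cases.

If the neighbors are the two leaves of one fork, say the left one, then
$p=(\tau,0,\dots,0)$ and $R_x^2\le2$. Covering $v_j$ forces $\tau=1$ and
$R_x^2=2$, which is (b).

If some neighbor $v_t$ is not an end node, then up to reversal $x=[v_0,v_t]$
with $v_0$ a leaf. Here $R_x^2=8/9$, the first $t$ coordinates of $p$ equal
$2/3$, and the rest vanish. Only $v_{t-2},v_{t-1},v_t$ can be covered.

If there are three neighbors, they are leaves joined by simple edges, say
$v_0,v_0',v_l$. Then $p=(1,\frac13,\dots,\frac13)$ and $R_x^2=8/9$, so $v_j$ is
not covered.

Otherwise the neighbors are $v_0$ and $v_l$, and $x(v_m)=m\alpha+(l-m)\beta$.
Here $\alpha=1/8$ if $v_0$ is a leaf joined by a simple edge, and
$\alpha\ge1/4$ if not; likewise for $\beta$ and $v_l$. If $\alpha\ge1/4$, then
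$x(v_j)\ge(l+3)/8>1$. If $\beta\ge1/4$, the same holds at $v_i$. This
leaves (c).
\end{proof}

In $\tE_7$ the ball $[b_0]$ has costs
$\frac14,\frac13,\frac38,\frac5{12},\frac12,\frac34,\frac7{16}$ at
$b_1,\dots,b_7$. The numbers $\kappa(b_i,b_0)$, $i=1,\dots,7$, are
$1,3,6,\frac{15}4,2,\frac34,\frac74$, and $\kappa(b_i,b_7)=(i+1)(7-i)/16$. Now
(\ref{kappa}) gives

\begin{lemma}\label{E7}
Up to symmetry, a ball covering two of the vertices $b_0,b_6,b_7$ of $\tE_7$ is
$[b_0]$, $[b_0]_2$, $[b_1]$ or $[b_0,b_6]$. The heights are $1,\sqrt2,2,2$, and
the costs at $(b_0,b_6,b_7)$ are $(0,\frac34,\frac7{16})$,
$(0,\frac32,\frac78)$, $(1,2,\frac34)$, $(\frac34,\frac34,1)$ respectively.
\end{lemma}

In $\tE_8$ we need the marks and the following values of $\kappa(u,v)$.
$$
\begin{array}{c|ccccccccc}
u&a_0&a_1&a_2&a_3&a_4&a_5&a_6&a_7&a_8\\
m_u&1&2&3&4&5&6&4&2&3\\ \hline
v=a_0&-&1&3&6&10&15&7&2&4\\
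v=a_1&1/4&-&3/4&2&15/4&6&3&1&7/4\\
v=a_2&1/3&1/3&-&2/3&5/3&3&5/3&2/3&1\\
v=a_7&1/2&1&3/2&2&5/2&3&1&-&1\\
v=a_8&4/9&7/9&1&10/9&10/9&1&7/9&4/9&-
\end{array}
$$
Call a ball a {\it $7$-ball} for $\tE_8$ if it reaches $a_7$ and is not big.
The table and (\ref{kappa}) give

\begin{lemma}\label{E8}
{\rm1)} A ball reaching $a_0$ sits at $a_0$. A ball covering $a_0$ has no
neighbor in $\tE_8\setminus a_0$, except possibly $a_1$ by a simple edge.

{\rm2)} A $7$-ball is joined to $a_7$ and to no other node of $\tE_8$, except
possibly $a_0$ by a simple edge. Its costs at $a_0,a_1,a_2,a_8$ are at least
$2,1,\frac23,\frac49$. Its height is $2$ if it is $[a_7]$, and at least
$2\sqrt2$ otherwise.

{\rm3)} A ball covering $a_2,a_7,a_8$ is one of $[a_0]$, $[a_0]_2$, $[a_1]$,
$[a_7]$, $[a_8]$, $[a_0,a_7]$, of heights $1,\sqrt2,2,2,3,3$. Only the first
has cost $\le1/2$ at all three vertices.
\end{lemma}

\sect{4}
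We call the types $\tA,\tB,\tC,\tD$ {\it classical}.

\begin{lemma}\label{contains}
The diagram $S$ contains $\tE_8$.
\end{lemma}

\begin{proof}
Suppose not. Recall that $\tE_8$ has arms of lengths $1,2,5$. A classical
component of rank at least $8$ has no big ball, since together they would
contain $\tE_8$. Also, at most one component of rank at least $6$ has a big
ball. Otherwise one ball $x$ is big for two of them. The first, together with
$x$, contains a tree with arms of lengths $1$ and $2$ and a third arm, of
length at most $4$, ending at $x$. The second contains a simple-edged path of
four nodes starting at the neighbor of $x$, which extends the third arm to
length $5$.

{\it Step 1: $r\ge2$ and some component has rank at least $8$.} Write
$\Pi=X\times Z$, where $X$ is a component of largest rank $l$. Consider the
$l+1$ vertices of $X$ in type $\tA$, and the points $v_j$ in the other types.
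Each is reached by some ball. By Lemmas~\ref{A} and~\ref{B} a ball reaches at
most three of them, except that a ball sitting at an end node may reach the
four nearest to that end. Hence $l+1\le3s+2$. So either $s=3$, $k\ge4$,
$l\le10$, or $s=4$, $k=5$, $r=2$, $9\le l\le13$.

If $l=13$, the count is exact. Then $v_3$ is reached by only one ball, at cost
at least $3/4$. This is impossible, since $\rk Z\ge4$ gives $W_x(Z)\ge1/2$. In
all other cases $\rk Z\ge5$, and $W_x(Z)\ge5/8$ by (\ref{tab}). Thus a ball
which is alone in reaching a point of $X$ has cost at most $3/8$ there.

In type $\tA$ we have $\mu(v)\ge4/9$. So every vertex is reached twice or has a
ball sitting at it. This gives $2(l+1)\le4s\le16$, which is false.

In the other types, suppose that only one ball reaches a point of
$\{v_0,v_2\}$. It sits at $v_0$, as $\mu(v_0)=1/2$. Then its cost at $v_2$ is
at least $1/2$, which is too large. So two balls reach points of $\{v_0,v_2\}$,
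and two others reach points of $\{v_{l-2},v_l\}$. Hence $s=4$ and $l\ge9$.
Neither the latter two nor a ball reaching $v_0$ can reach $v_4$. So $v_4$ is
reached by only one ball, and this ball also reaches $v_2$. As $\mu(v_4)=1/2$,
it sits at $v_4$. Then $R^2\le2$, and it does not reach $v_2$, a contradiction.

{\it Step 2: the ranks satisfy $7\ge l_1\ge l_2\ge\cdots$.} Here $s\le2$, or
$r=s=3$ and $N\ge17$. If $s=1$, then $W_x(\Pi)\ge3N/28>1$ by (\ref{tab}).

Let $s=2$, so that $\sum\mu_3(X_i)\le1$. Suppose that $r\ge3$ and $l_3\ge2$. If
$l_2\ge5$, the sum is at least $\frac56+\frac14$. If $l_2\le4$, either the
ranks are $(7,4,4)$, or $r=4$, $l_1\ge5$, $l_4\ge2$. The sum is then at least
$\frac7{16}+\frac23$ or $\frac5{12}+\frac34$. All three numbers exceed $1$. So
the ranks are $(7,6)$, $(7,7)$ or $(7,7,1)$. As $\mu_3(X_2)\ge3/7$, at every
point of $X_1$ one of the two balls has cost at most $4/7$. By
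Lemmas~\ref{A}--\ref{E7} and $\mu_3(\tE_6)=2/3$, this requires a big ball for
$X_1$. The same holds for $X_2$, a contradiction.

Let $r=s=3$, so that $l_1\ge6$, $l_2\ge5$, $l_3\ge3$ and $\sum\mu_4(X_i)\le1$.
If $l_2=5$, then $l_3=5$ and the sum exceeds $1$. So $l_2\ge6$. Since
$\frac37+\frac13+\frac14>1$, both $X_1$ and $X_2$ are of type $\tE_6$ or
$\tE_7$. At every point of $X_1$ some ball has cost at most
$1-\frac13-\frac14=\frac5{12}$. Hence the balls sit at the three vertices with
$\mu>5/12$. In $\tE_6$ their costs at the branch vertex are $h_{X_1}^2/3$. In
$\tE_7$ the ball at $b_0$ has cost $h_{X_1}^2/4$ at $b_1$, while
$\kappa(b_6,b_1)=1/2$ and $\kappa(b_7,b_1)=3/4$. So $X_1$ has a big ball, and
likewise $X_2$, a contradiction.

{\it Step 3.} Now $r=1$ at every ideal vertex. So $s=k$, and every connected
parabolic subdiagram has rank $N$. A ball as in Lemma~\ref{B}(a) with $R^2=4$,
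say at the left end, has cost $1$ at $v_4$. A ball as in (b), say with
$t\le N/2$, has cost $1$ at $v_{t+2}$. Each would give a parabolic subdiagram
of smaller rank. Hence a ball covers at most three of the points considered in
Step~1, or the four nearest to an end. So $N+1\le3k+2<2k+8$, a contradiction.
\end{proof}

\sect{5}
From now on we choose the ideal vertex so that $\Pi=E\times Y$ with $E=\tE_8$.
Then $\rk Y\ge2k-1$. The height $h$, the word ``big'' and the term
``$7$-ball'' refer to $E$ unless another component is named. The nodes of a
second component $\tE_8$ are denoted by $a_i'$. Let $F_i$ be the set of balls
reaching $a_i$; it is non-empty. The set $F_7$ consists of the big balls and
the $7$-balls, and no $7$-ball belongs to $F_0\cup F_1$.

For reducible $Y$, table (\ref{tab}) shows that $W_x(Y)\ge3/4$, with equality
only if $Y=\tE_8\times\tA_1$ and $x$ is big for this $\tE_8$.

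\begin{lemma}\label{seven}
Every component of type $\tE_8$ has a $7$-ball.
\end{lemma}

\begin{proof}
It suffices to treat $E$. If there is no $7$-ball, then $Y$ is covered by the
sets $\{x(u)\le1/2\}$ with $x$ big. By (\ref{cos}) these are balls with
disjoint interiors. Removing finitely many points does not disconnect $Y$, so
one of them contains $Y$. Then $Y=\tE_8$, and one ball covers $\Pi$. This gives
$r=2$, $s=1$ and $k=2$, contrary to our assumption.
\end{proof}

In particular $s\ge2$.

\begin{lemma}\label{two}
If $s=2$, then $S$ is the diagram of $P_{14}$, $P_{15}$ or $P_{16}$.
\end{lemma}

\begin{proof}
Let $y$ be the $7$-ball. The other ball $x$ is the only member of $F_0$ and of
$F_1$. So it sits at $a_0$, and $W_x(Y)\le1-h(x)^2/4\le3/4$.

Suppose that $Y$ is $\tE_8$ or $\tE_8\times\tA_1$. For this $\tE_8$ the ball
$x$ is big, and $y$ is a $7$-ball by Lemma~\ref{seven}. In the first case $x$
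is not big for $E$, as it does not cover $\Pi$. Then the costs at $(a_8,a_1')$
are at least $\frac89+\frac14$ and $\frac49+1$. In the second case take
$u\in\tA_1$ with $x(u)=1/4$. The costs at $(a_8,a_2',u)$ are at least
$\frac49+\frac13+\frac14$ and $\frac49+\frac23$. In both cases a point is left
uncovered.

Hence $x$ is big for both $E$ and $Y$, and $Y$ is one of
$\tA_5,\tB_5,\tD_5,\tB_6,\tD_6,\tE_6,\tE_7$. Let $U$ be the set of vertices of
$Y$ with $x(u)\ge5/8$. It has one element for $\tB_5$ and $\tE_7$, and at least
two otherwise. For $u\in U$ the point $(a_8,u)$ lies outside $x$, so
$y(a_8)+y(u)\le1$. Thus in $E$ the ball $y$ is $[a_0,a_7]$, $[a_7]_2$ or
$[a_7]$.

In the first case $\rho=1/3$ and $y(a_0)=2$, so $x(p_y)\le\frac29+\frac34<1$.
This contradicts~(\ref{cos}).

In the second case $y(a_8)=8/9$, so $y$ sits at every $u\in U$. If $Y=\tE_7$,
then $(a_2,b_6)$ is uncovered. So $Y=\tB_5$. As $h_Y(y)=h(y)=2\sqrt2$, the edge
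$yv_5$ is bold. By (\ref{cos}), $c(x,y)=0$. This is $P_{14}$.

In the third case (\ref{cos}) requires $x(p_y)\ge5/4$. So $y$ sits at a vertex
$u$ of $Y$ with $x(u)=3/4$, and $c(x,y)=0$. Also $h_Y(y)=2$. For $\tA_5$ and
$\tD_6$ the edge $yu$ is then bold, and $y$ reaches no other element of $U$,
which is impossible. The types $\tB_6$ and $\tE_7$ give $P_{15}$ and $P_{16}$.
\end{proof}

This proves the theorem for $k=3$. In particular, $P_{16}$ is the polytope
of~\cite{T2}, so its two balls do cover $\tE_8\times\tE_7$. The remaining
possibilities are:

(I) $s\in\{3,4\}$, $k=s+1$, and $Y$ is connected of rank $l\ge2s+1$;

(II) $s=3$, $k=5$, and $Y=Y_1\times Y_2$, with $\rk Y_1\ge\rk Y_2$ and
$\rk Y\ge9$.

\noindent
By (\ref{tab}), in case (II) a single ball can cover $Y$ only if it is big for
a component $\tE_8$ of $Y$.

\sect{6}
Next we show that a big ball is always present.

\begin{lemma}\label{big}
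In cases {\rm(I)} and {\rm(II)} some ball is big for $E$.
\end{lemma}

\begin{proof}
Suppose not. Then $F_7$ is disjoint from $F_0\cup F_1$, and all balls of
$F_0\cup F_7$ have cost at least $2/3$ at $a_2$.

If $s=4$, no single ball covers $Y$, so $F_0$ and $F_7$ have two balls each.
But $Y$ is classical of rank at least $9$, so $\mu_5(Y)>1/3$, and the slice
over $a_2$ is not covered. Thus $s=3$. If $F_7$ has two balls, the third ball
$x$ sits at $a_0$ and is alone in $F_1$. Then $W_x(Y)\le1/2$, so $Y=\tE_8$.
Since $\mu_4(\tE_8)=2/5$, the slice over $a_2$ is again not covered. Hence
$F_7=\{y\}$, and $y$ covers $Y$.

{\it Case 1: all balls have $h\ge2$.} Then $F_0\cap F_1=\emptyset$. So
$F_0=\{x\}$, $F_1=\{z\}$, and each of the three balls covers $Y$. By
Lemma~\ref{seven}, $Y$ has no component $\tE_8$. So $Y$ is connected,
$W_z(Y)\ge3/4$, and $z(a_1)\le1/4$. As $z$ does not sit at $a_0$, it is joined
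to $a_1$.

At $a_8$ the costs of $x,z,y$ are now at least $\frac{16}9,\frac79,\frac49$.
Hence $y(u)\le5/9$ at every vertex $u$ of $Y$ at which $z$ does not sit. By
Lemma~\ref{one} this forces $Y=\tE_7$, with $y=[b_0]$ and $z=[b_6]$ up to
symmetry. So $R_y=R_z$. Covering $(a_8,b_5)$ requires $y=[a_7]$ in $E$, whence
$h(z)=2$ and $z=[a_1]$. But then $y(p_z)=1+\frac34<2$, contrary to (\ref{cos}).

{\it Case 2: some ball $w$ has $h(w)<2$.} Then $w$ sits at $a_0$ and $R_w>R_y$,
so $y$ is big for no component. Therefore $Y$ is $\tE_7$ or $\tE_8$, and $y$ is
exceptional. Put $u=b_7$ or $u=a_7'$ respectively. Since $y(u)=1$, the ball $y$
sits at $a_7$. Since $h_Y(w)<h_Y(y)\le2$, the ball $w$ sits at $b_0$ (say) or
at $a_0'$, and $w(u)\ge7/16$.

In the slice over $u$ the points $a_2,a_7,a_8$ lie outside $w$, so the third
ball $z$ covers them. As $z\notin F_7$, we get $z(a_7)=1$. Hence $z$ sits at
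$u$, and in $E$ it is $[a_0]_2$, $[a_1]$ or $[a_8]$.

If $Y=\tE_7$, then $(a_2,b_6)$ is uncovered: $w$ and $y$ have cost at least
$\frac23+\frac34$ there, and $z(b_6)\ge7/4$. So $Y=\tE_8$. We have
$$h_Y(z)\,h(y)=h(z)\,h_Y(y).$$
Each factor on the left is four times a weight, so the left side is $4$,
$4\sqrt2$, or greater than $6.4$. On the right $h(z)\in\{\sqrt2,2,3\}$ and
$h_Y(y)\in\{\sqrt2,2\}$. Hence all four heights equal $2$. So $y$ is joined by
simple edges to $a_7,a_1'$, and $z$ to $a_1,a_7'$. By (\ref{cos}), $c(y,z)=0$.
The cycle $a_1,\dots,a_7,y,a_1',\dots,a_7',z$ is a diagram $\tA_{15}$ with the
four neighbors $a_0,a_8,a_0',a_8'$. As $N=16$ and $k=4$, this contradicts
Lemma~\ref{perp}.
\end{proof}

\sect{7}
Fix a big ball $x$. Then $x(a_1)=1/4$ and $x(a_7)=1/2$. For a $7$-ball $y$ and
a component $X$ of rank at least $5$ we have
\begin{equation}\label{ratio}
h_X(y)=h(y)\,h_X(x)\ge2h_X(x).
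\end{equation}

\begin{lemma}\label{classical}
In case {\rm(I)} with $Y$ classical, $S$ is the diagram of $Q_{16}$.
\end{lemma}

\begin{proof}
Let $Y=\tA_l$ and $M=l+1\ge2s+2$. We count the $2M$ vertices of the slices over
$a_1$ and $a_7$, using Lemma~\ref{A}. A ball that is not big for $E$ reaches at
most one of $a_1,a_7$ and is not big for $Y$, so it accounts for at most $3$
vertices. If $x$ is not big for $Y$, a big ball accounts for at most $4$, and
$2M\le4s$, which is false. If $x$ is big for $Y$, a big ball accounts for $8$
vertices when $M=8$, and for $6$ when $M>8$. With one big ball we get
$2M\le8+3(s-1)$, which is false. With two or more, (\ref{cos}) gives $M\ge16$,
whereas $2M\le6s\le24$.

So $Y$ has type $\tB$, $\tC$ or $\tD$, and we apply Lemma~\ref{B}. Suppose that
$x$ is not big for $Y$. By (\ref{ratio}), each ball of $F_7$ covers at most
three points $(a_7,v_j)$. As $l+1>3(s-1)$, all balls lie in $F_7$. So $F_1$
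consists of at most $s-1$ big balls, and one of them has cost $\le3/4$ at four
points $v_j$. It follows that all big balls have $h_Y=\sqrt2$ and sit at end
nodes. They cover $(a_1,v_j)$ only for $j\le3$ or $j\ge l-3$. Hence $l=7$, and
two of them sit at opposite ends. The cost of one at the center of the other is
$7/4$, contrary to (\ref{cos}).

Thus $x=[v_0]$ is big for $Y$, and $h_Y=h$. By (\ref{cos}), a second big ball
would sit at the other end, with $l\ge16$. The points $(a_7,v_j)$,
$5\le j\le l-5$, would then need two $7$-balls, and $(a_1,v_7)$ would need a
fifth ball. So $x$ is the only big ball.

The point $(a_1,v_7)$ is covered by some $z\in F_1$, $z\ne x$. This ball is not
in $F_0$. Otherwise $h(z)<2$, so $z$ sits at an end node of $Y$. By (\ref{cos})
this is the far end and $l\ge8+R_z^2$, which gives $z(v_7)>1$. If $s=4$, then
$(a_0,v_9)$ needs one more ball of $F_0$. So for both values of $s$ there is
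exactly one $7$-ball $y$.

In the slice over $a_7$, the ball $x$ meets the broken line $v_4v_5\dots v_l$
only in $v_4$. Since $y$ is closed, it covers this whole line. By
Lemma~\ref{B}, $h(y)=2$ and $l\le8$. So $s=3$, $k=4$, and $y=[a_7]$ in $E$. By
(\ref{cos}), the cost of $x$ at the projection of $p_y$ to $Y$ is at least
$3/4$. In case (c) of Lemma~\ref{B} this cost is $y(v_0)/4\le1/2$. So we are in
case (b) with $t\ge6$. Since $y$ covers $v_4$, we have $t=6$ and $c(x,y)=0$.

If $l=8$, then $N=16$, and $a_0,\dots,a_7,y,v_6,\dots,v_2,v_0,x$ is a cycle
$\tA_{15}$. Its neighbors include $a_8$, $v_0'$, and $v_7$ (or $v_8$ in
$\tD_8$). They also include $z$, which reaches $a_1$ and so does not sit at
$a_8$. This contradicts Lemma~\ref{perp}.

So $l=7$ and $N=15$. The diagrams $\{y,a_2,\dots,a_8\}$ and
$\{a_0,x,v_0,v_0',v_2,\dots,v_5\}$ are non-joined copies of $\tE_7$. By
Lemma~\ref{perp}, the remaining nodes joined to neither form $\tA_1$. If
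$Y=\tD_7$, then $y=[v_7,v_7']$ and only $z$ is available. So $Y=\tB_7$ and this
$\tA_1$ is $\{v_7,z\}$. Thus $z$ sits at $a_1$, is not joined to $x$ or $y$,
and
$$4c(z,a_1)=h(z)=h_Y(z)=2\sqrt2+4c(z,v_6).$$
The point $(a_2,v_7)$ lies outside $x$ and $y$, so $z(a_2)=h(z)^2/12\le1$.
Hence $c(z,v_6)=0$ and the edge $za_1$ is double. This is $Q_{16}$.
\end{proof}

It remains to exclude $s=3$ with $Y=\tE_7$, $Y=\tE_8$, or case (II). We need
one more estimate.

\begin{lemma}\label{gap}
Let $y$ be a $7$-ball. Let $X$ be a component of $Y$ of rank at least $7$ for
which $x$ is not big. Then $x(u)>1/2$ and $y(u)>1$ for some $u\in X$.
\end{lemma}

\begin{proof}
By (\ref{ratio}), $h_X(y)\ge2\sqrt2$. For classical $X$, Lemmas~\ref{A}
and~\ref{B} show that each inequality fails at no more than three of the at
least eight vertices or points $v_j$. For $\tE_7$, each fails at no more than
one of $b_0,b_6,b_7$ by Lemma~\ref{E7}.

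Let $X=\tE_8$, and suppose there is no such $u$. Put $T=\{a_2',a_7',a_8'\}$. If
$y$ covers $T$, then $h_X(y)=3$ by Lemma~\ref{E8}. Then (\ref{ratio}) forces
$h(y)=2$ and $h_X(x)=3/2$, which is not a possible height. So $x$ has cost
$\le1/2$ somewhere on $T$. As $x$ is not big for $X$, it does not sit at
$a_0'$. Hence $h_X(x)\ge2$, $h_X(y)\ge4$, and $y$ covers $a_0'$. By
Lemma~\ref{E8}, $c(y,a_0')\ge1$, so $y$ covers no point of $T$. Then $x$ has
cost $\le1/2$ on all of $T$, contrary to Lemma~\ref{E8}.
\end{proof}

\begin{lemma}\label{rest}
The cases $Y=\tE_7$ and $Y=\tE_8$ of {\rm(I)}, and case {\rm(II)}, do not
occur.
\end{lemma}

\begin{proof}
{\it Case 1: $W_x(Y)\le3/4$.} If $Y=\tE_8$, then $x$ covers $\Pi$, which is
impossible. So $Y=\tE_7$ or $Y=\tE_8\times\tA_1$.

Let $Y=\tE_7$, so that $N=15$ and $x=[b_0]$. The nodes
$a_8,a_6,\dots,a_0,x,b_0,\dots,b_4,b_7$ form $\tD_{14}$. By Lemma~\ref{perp},
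some ball $y$ not joined to it has a bold edge to $b_6$. The other neighbors of
$y$ in $E\sqcup Y$ are $a_7$ and possibly $b_5$. Next,
$L=\{a_0,x,b_0,\dots,b_5,b_7\}$ is of type $\tE_8$. The diagram $L^\perp$ has
rank $7$ and contains $E_7=\{a_2,\dots,a_8\}$, so it is $\tE_7$. Hence some
ball $w$ not joined to $L$ has a simple edge to $a_7$. Its other neighbors in
$E\sqcup Y$ are $b_6$ and possibly $a_1$.

If $y$ is not joined to $b_5$, or $w$ is not joined to $a_1$, then that ball
has height $2$ and forms the diagram of $P_{16}$ with $x$ and $E\sqcup Y$. Then
two of the three balls cover $\Pi$, which is impossible. Otherwise $y\ne w$,
and the costs of $x,y,w$ at $(a_8,b_6)$ are at least $\frac49+\frac34$,
$\frac49+1$ and $\frac49+\frac79$. This point is uncovered.

Let $Y=\tE_8\times\tA_1$, so that $N=17$. Then $x$ has simple edges to $a_0'$
and to a node $u$ of $\tA_1$, and $L=\{u,x,a_0',a_1',a_0,\dots,a_4\}$ is of
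type $\tE_8$. The diagram $L^\perp$ consists of $a_6,a_7,a_8$, of
$E_6=\{a_3',\dots,a_8'\}$, and of some balls. It has rank $9$ and contains
$E_6$, so it is disconnected and has at least $11$ nodes. Hence it contains
both balls other than $x$, and these are not joined to $a_0,\dots,a_4$. By
symmetry they are not joined to $a_0',\dots,a_4'$, so both are joined to $E_6$.
Then another component of $L^\perp$ lies in the elliptic diagram
$\{a_6,a_7,a_8\}$, which is impossible.

In the remaining cases $W_x(Y)>3/4$. So the balls are $x$, a $7$-ball $y$, and
another ball $z\in F_1$. If $Y$ is connected, $x$ is not big for $Y$.

{\it Case 2: $z$ is big.} Then $R_x=R_z$. The slice over $a_1$ shows that $Y$
is covered by the sets $\{x(u)\le3/4\}$ and $\{z(u)\le3/4\}$. By (\ref{cos}),
neither ball covers $Y$. For $\tE_7$ this contradicts Lemma~\ref{E7}, because
$[b_0,b_6]$ covers $Y$. For $Y=\tE_8$ one of the two is a $7$-ball for $Y$. The
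other sits at $a_0'$ and has the same height $h_Y\ge2$. Then neither reaches
$a_1'$.

In case (II) the two sets must have more than one common point, so $x(p_z)<3$.
By (\ref{cos}), $c(x,z)=0$ and $x(p_z)=2$. Thus $\{x,z,a_0,\dots,a_6,a_8\}$ is
$\tD_9$. It has at most four neighbors, one of which is $a_7$. Hence in one
component $Y_i$ the balls $x$ and $z$ sit at the same vertex. The other
component is then covered by the two sets where the cost is at most
$\frac34-W_x(Y_i)\le\frac12$. These have disjoint interiors, and their centers
lie in that component. So they touch, $W_x(Y_i)=1/4$, and both components are
segments. This contradicts $\rk Y\ge9$.

{\it Case 3: $z$ is not big.} Then $F_7=\{x,y\}$. By Lemma~\ref{gap}, $x$ is
big for every component of $Y$ of rank at least $7$. So we are in case (II).

If $\rk Y_1\in\{5,6\}$, then $\rk Y_2\ge3$, and $x(u)\ge1/2$ for some
$u\in Y_2$. Only $y$ can reach $(a_7,u)$, so $y$ covers $Y_1$. By
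Lemma~\ref{one} it is big for $Y_1$, contrary to (\ref{ratio}).

Thus $\rk Y_1\ge7$, $x$ is big for $Y_1$, and $h_{Y_1}(y)\ge2$. If $y$ does not
reach $u\in Y_1$, the slice over $(a_7,u)$ gives
\begin{equation}\label{last}
x(u)+W_x(Y_2)\le1/2 .
\end{equation}
So $y$ reaches every $u\in Y_1$ with $x(u)>1/4$. In type $\tA$ this means at
least seven vertices, contrary to Lemma~\ref{A}. In types $\tB$ and $\tD$, with
$x=[v_0]$, the ball $y$ reaches $v_3$, $v_l$ and every leaf but $v_0$, contrary
to Lemma~\ref{B}. In $\tE_7$, with $x=[b_0]$, it reaches $b_6$ and $b_7$,
contrary to Lemma~\ref{E7}. In $\tE_8$ it reaches $a_7'$, so it does not reach
$a_1'$. Then (\ref{last}) gives $W_x(Y_2)\le1/4$ and $W_x(Y)\le3/4$, which is
Case~1.
\end{proof}

Lemmas~\ref{contains}, \ref{two}, \ref{big}, \ref{classical} and~\ref{rest}
prove Theorem~\ref{main}.

\end{document}
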